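\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\title{Thermal cracks and the divergence of nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Buchel and Sethna predicted in 1996 that thermally nucleated cracks make the expansion of
strain in powers of stress diverge, at a rate fixed by Griffith's critical crack. Their
calculation is formal and neglects the interaction between cracks. We prove the prediction
for a solid with a cleavage plane, in every dimension $d\ge2$. Any set of bonds across the
plane may break, and the long range elastic interaction among the broken bonds is kept in
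full. The Taylor coefficients $a_k$ of the free energy in the square of the load have
thermodynamic limits. These are eventually positive and satisfy
$a_{k+1}/a_k\sim Kk^{1/(d-1)}$. The constant $K$ is explicit and is that of a single
Griffith crack. The result holds at every positive temperature up to half the energy of a
bond. It follows that the elastic series has zero radius of convergence and that the free
energy has no analytic continuation through zero load. The proof combines a random walk
representation of the released energy, a sharp isoperimetric estimate for a crack among
random microcracks, and Isakov's saddle point method.
\end{abstract}

\section{Introduction}

A brittle solid under tension is at best metastable. A crack of diameter $R$ costs a surface
energy of order $R^{d-1}$ and releases an elastic energy of order $\sigma^2R^d$, so large
cracks are favorable under any load $\sigma\ne0$ \cite{Griffith}. At positive temperature
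such cracks appear spontaneously. The resulting picture of fracture as a nucleation process
is developed in \cite{Selinger}, \cite{Golubovic}, \cite{Pomeau}. For a supersaturated
vapor, nucleation was predicted to leave an essential singularity in the free energy
\cite{Fisher}, \cite{Langer}. Buchel and Sethna \cite{BS1}, \cite{BS2} drew the
corresponding conclusion for solids: the series that defines the nonlinear elastic constants
has zero radius of convergence. In two dimensions they found that the ratio of successive
constants grows like the square root of the order. Their argument treats the cracks as a
dilute gas and relies on an assumed analytic continuation of the free energy.

In this paper we prove the prediction for interacting cracks on a cleavage plane. Two elastic
half spaces in $\R^d$ are joined by bonds placed at the sites of $\Z^D$, where $D=d-1$.
Interface models of this kind are common in the physics of fracture, see for example
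\cite{BHS}. An opening $u:\Z^D\to\R$ of the interface stores the energy $\frac12Q(u)$ in the
half spaces, where
\begin{equation}
Q(u)=\frac12\sum_{x,y\in\Z^D}J(x-y)\,(u(x)-u(y))^2
\end{equation}
and $J(x)$ decays like $|x|^{-d}$. The opening vanishes at intact bonds. If the bonds in a
finite set $A$ are broken and the stress $\sigma$ is applied, the opening minimizes
$\frac12Q(u)-\sigma\sum_xu(x)$. The energy released is $\frac12\sigma^2Y(A)$, with
\begin{equation}\label{Y}
Y(A)=\max\Big\{2\sum_xu(x)-Q(u):\ u=0\text{ outside }A\Big\}.
\end{equation}
Each broken bond costs $G>0$, and the Griffith energy of the configuration is
\begin{equation}\label{H}
H(A)=G|A|-\tfrac12\sigma^2Y(A).
\end{equation}
No restriction is placed on the number or the shape of the cracks that make up $A$.

Our goal is to determine the large order behavior of the elastic constants of the Gibbs
ensemble of \eqref{H}. These are sums of correlations of both signs, so the presence of
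large cracks does not by itself force divergence. We show that the constant of order $k$ is
dominated by positive contributions from cracks of area proportional to $k$. The interaction
between cracks changes neither the exponent nor the constant in the growth law.

Earlier rigorous work on essential singularities concerns short range systems. Percolation is
treated by Kunz and Souillard \cite{KS}, the low temperature Ising model by Isakov
\cite{Isakov}, and finite range two phase models by Friedli and Pfister \cite{FP}. From
\cite{Isakov} and \cite{FP} we take the plan of adding droplets in order of size and
evaluating their contributions at a saddle point. Those theorems do not apply to \eqref{H},
whose interaction has infinite range and couples arbitrarily many sites. We know of no
earlier proof of the prediction for interacting cracks. The new steps are Lemmas
\ref{dressed} and \ref{entropy}. They bound the total weight of all crack clusters of a given
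area by that of one Griffith crack, with no exponential loss. We stress the scope of the
model. The cracks lie in one plane, the opening is in mechanical equilibrium, and contact of
the crack faces is not modeled. The problem for cracks of arbitrary position and orientation
in the bulk is not settled here.

Section \ref{ensemble} defines the elastic constants. Section \ref{griffith} identifies the
largest energy that cracks of given area can release. The main results, Theorems \ref{main}
and \ref{singular}, are stated in Section \ref{large}. All proofs are given in Section
\ref{analysis}. Section \ref{other} extends the results to graded media.

\section{The crack ensemble and its elastic constants}
\label{ensemble}

We make the following assumption on the elastic kernel.

\begin{hypothesis}\label{hyp}
$J(0)=0$, $J(x)=J(-x)>0$ for $x\neq0$, $\sum_xJ(x)=1$, and $|x|^dJ(x)\to j\in(0,\infty)$ as
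$|x|\to\infty$.
\end{hypothesis}

The normalization is a choice of units. The decay is that of the kernel of
$(-\Delta)^{1/2}$ on $\R^D$, the operator that relates opening to traction for isotropic
elastic half spaces.

Let $T>0$ be the temperature, and allow the bonds in a finite set $\Lambda$ to break. Put
\begin{equation}
s=\frac{\sigma^2}{2T},\qquad p=\frac1{1+e^{G/T}},\qquad \kappa=\log\frac1p .
\end{equation}
The partition function of \eqref{H}, divided by its value at zero load, is
\begin{equation}\label{Z}
Z_\Lambda(s)=\sum_{A\subset\Lambda}p^{|A|}(1-p)^{|\Lambda\setminus A|}e^{sY(A)} .
\end{equation}
We call $f_\Lambda=|\Lambda|^{-1}\log Z_\Lambda$ the free energy, dropping the factor $-T$.
The coefficient of $s^k$ in a power series $F$ is written $[s^k]F$. Limits in $\Lambda$ are
taken along cubes increasing to $\Z^D$.

\begin{theorem}{\bf Existence of the elastic constants.}\label{exist}\\
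For every $T>0$ and $k\ge1$ the limit $a_k=\lim_\Lambda[s^k]f_\Lambda$ exists and is finite.
\end{theorem}

The mean opening per site is $\sigma f_\Lambda'(s)$. The nonlinear elastic law of the
infinite interface is therefore the formal series
\begin{equation}\label{law}
\text{mean opening}=\sum_{k\ge1}\frac{k\,a_k}{(2T)^{k-1}}\,\sigma^{2k-1}.
\end{equation}

\section{Released energy and the Griffith crack}
\label{griffith}

Throughout the paper
\[
\alpha=\frac1{d-1},\qquad\gamma=1+\alpha=\frac d{d-1}.
\]
For $m\ge0$ and $v:\R^D\to\R$ set
\[
Q_m(v)=\frac j2\iint\frac{(v(x)-v(y))^2}{(|x-y|+m)^d}\,dx\,dy .
\]
Let $B\subset\R^D$ be the centered ball of unit volume, and define
\begin{equation}\label{ystar}
y_*=\max\Big\{2\int v\,dx-Q_0(v):\ v=0\text{ outside }B\Big\}.
\end{equation}
This is the continuum value of \eqref{Y} for a slit when $d=2$ and for a penny shaped crack
when $d=3$. The maximizer is the classical elliptical profile \cite{Getoor}. If the modulus
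$E$ is defined by $Q_0(v)=E\|(-\Delta)^{1/4}v\|_2^2$, then
\begin{equation}
y_*=\frac{\pi}{8E}\quad(d=2),\qquad y_*=\frac{4}{3\pi^{3/2}E}\quad(d=3).
\end{equation}

\begin{theorem}{\bf The largest released energy.}\label{iso}\\
Let $y(n)=\sup\{Y(A):|A|\le n\}$. Then $y(n)/n^\gamma\to y_*$ as $n\to\infty$.
\end{theorem}

The most favorable crack of area $n$ thus has weight about $\exp(-\kappa n+sy_*n^\gamma)$.
This weight is smallest at Griffith's critical area
\begin{equation}\label{critical}
n_c(s)=\Big(\frac{\kappa}{\gamma y_*s}\Big)^{d-1},
\end{equation}
where it equals $\exp(-\kappa n_c/d)$.

\section{The large order limit of the elastic constants}
\label{large}

We now state the main result. Its hypothesis $\kappa>\gamma$ holds in every dimension when
$T\le G/2$.

\begin{theorem}{\bf Growth of the elastic constants.}\label{main}\\
Let $d\ge2$ and $\kappa>\gamma$. Then $a_k>0$ for all large $k$, and
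\begin{equation}\label{ratio}
\lim_{k\to\infty}\frac{a_{k+1}}{k^{1/(d-1)}\,a_k}=K,\qquad
K=y_*\Big(\frac\gamma\kappa\Big)^{\gamma}.
\end{equation}
In particular $a_k=(k!)^{1/(d-1)}(K+o(1))^k$, and the series \eqref{law} has zero radius of
convergence.
\end{theorem}

\begin{remark}
For $d=2$ the coefficients in \eqref{law} gain a factor proportional to the order each time
the order increases by two. This is the square root law of \cite{BS1}. In every dimension,
\eqref{ratio} shows that as $s\downarrow0$ the least of the large order terms $a_ks^k$ is
$\exp(-(1+o(1))\kappa n_c(s)/d)$. This is the weight of the critical crack \eqref{critical}.
\end{remark}

The partition function \eqref{Z} also makes sense for $s<0$. This is the side on which the
thermodynamic limit is finite, and the side from which one would try to define a metastable
free energy by analytic continuation.

\begin{theorem}{\bf Essential singularity at zero load.}\label{singular}\\
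The limit $f(s)=\lim_\Lambda f_\Lambda(s)$ is $+\infty$ for $s>0$ and is finite for $s\le0$.
For every $k$,
\begin{equation}\label{asymptotic}
f(s)=\sum_{i=1}^ka_is^i+o(|s|^k)\qquad\text{as }s\uparrow0 .
\end{equation}
If $\kappa>\gamma$, no function analytic near $0$ agrees with $f$ on an interval
$(-s_0,0]$.
\end{theorem}

\section{Mathematical analysis}
\label{analysis}

Sections \ref{walks}--\ref{micro} estimate the released energy. Section \ref{polymers}
rewrites the ensemble as a gas of polymers whose activities have nonnegative Taylor
coefficients. Theorems \ref{exist}, \ref{main} and \ref{singular} are then proved in Sections
\ref{convergence}, \ref{saddle} and \ref{free}. The letters $c$ and $C$ denote positive
constants that may change from line to line. By Hypothesis \ref{hyp},
$c|x|^{-d}\le J(x)\le C|x|^{-d}$ for $x\ne0$.

\subsection{Random walk estimates}
\label{walks}

Let $P$ be the transition operator of the random walk with step distribution $J$, so that
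$Q(u)=\langle u,(I-P)u\rangle$. A path $\omega=(x_0,\dots,x_l)$, $l\ge0$, has weight
$J(\omega)=\prod_{i<l}J(x_{i+1}-x_i)$. For a finite nonempty set $S$, let $w(S)\ge0$ be the
total weight of the paths whose range is exactly $S$. If $P_A$ is the restriction of $P$ to
$A$, then $Y(A)=\langle1_A,(I-P_A)^{-1}1_A\rangle$. The Neumann series gives
\begin{equation}\label{paths}
Y(A)=\sum_{S\subset A}w(S).
\end{equation}

\begin{lemma}{\bf Exit estimates.}\label{exit}\\
Let $1\le|V|\le n$ and start the walk in $V$. The expected time before it leaves $V$ is at
most $Cn^\alpha$. The expected number of visits to a given site before it leaves $V$ is at
most $C\log(2n)$.
\end{lemma}

\begin{proof}
Within distance $Cn^{1/D}$ of any site there are $n$ sites outside $V$. Hence each step
leaves $V$ with probability at least $cn^{-\alpha}$. This proves the first claim, and it also
gives $Q(u)\ge cn^{-\alpha}\|u\|_2^2$ for $u$ supported in $V$. The lower bound on $J$
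implies $\sum_xJ(x)(1-\cos\xi\cdot x)\ge c|\xi|$ on $[-\pi,\pi]^D$. Fourier inversion and the
Cauchy--Schwarz inequality now give, for $u$ supported in $V$,
\[
u(z)^2\le C\big(Q(u)+n^{-\alpha}\|u\|_2^2\big)
\int_{[-\pi,\pi]^D}\frac{d\xi}{|\xi|+n^{-\alpha}}\le C\log(2n)\,Q(u).
\]
So the Green function of $V$ satisfies $G_V(x,z)\le G_V(z,z)\le C\log(2n)$.
\end{proof}

Let $|U|\le n$, where $n\ge1$ and $U$ may be empty. Let $t(\omega)$ be the number of distinct
sites of $\omega$ outside $U$. As long as $t$ keeps the value $m$, the walk stays in a fixed
set of at most $n+m$ sites, $m$ of which lie outside $U$. Apply Lemma \ref{exit} to each such
stage and sum over $m$. For $0<q<1$ and every site $x$ this gives
\begin{equation}\label{stages}
\sum_{\omega:\,x_0=x}J(\omega)q^{t(\omega)}\le C_qn^\alpha,\qquad
\sum_{\omega:\,x_0=x,\ x_l\notin U}J(\omega)q^{t(\omega)}\le C_q\log(2n).
\end{equation}
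A single stage with $U=\emptyset$, together with translation invariance, gives
\begin{equation}\label{range}
\sum_{S\ni0,\ |S|=m}w(S)\le Cm^{1+\alpha}.
\end{equation}

\subsection{Proof of Theorem \ref{iso}}

Put $R=n^{1/D}$. For $v\in C_c^\infty(B)$ and large $n$, the function $u(x)=n^\alpha v(x/R)$
is supported on at most $n$ sites. By convergence of Riemann sums,
\[
n^{-\gamma}\Big(2\sum u-Q(u)\Big)\to2\int v-Q_0(v).
\]
Such $v$ are dense in the space of competitors in \eqref{ystar}, so
$\liminf y(n)/n^\gamma\ge y_*$.

For the upper bound fix $\eps>0$. If $M$ is large, then
$J(x-y)\ge(1-\eps)j(|x'-y'|+M)^{-d}$ for all $x\ne y$ and all $x',y'$ in the unit cubes
centered at $x,y$. Let $u\ge0$ be supported on at most $n$ sites, and let $\bar u$ be its
piecewise constant extension. Then $Q(u)\ge(1-\eps)Q_M(\bar u)$. The kernel of $Q_M$ is
integrable and radially decreasing. By the Riesz inequality \cite[Theorem 3.7]{LL}, symmetric
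decreasing rearrangement does not increase $Q_M(\bar u)$. After rescaling we obtain
\[
(1-\eps)\,n^{-\gamma}y(n)\le
\max\Big\{2\int v-Q_{M/R}(v):\ v=0\text{ outside }B\Big\}.
\]
As $R\to\infty$ the right side decreases to a limit $\ell$. The maximizers are bounded in
$L^2(B)$, because $Q_m(v)\ge Q_1(v)\ge c\|v\|_2^2$ for $m\le1$. By lower semicontinuity, a
weak limit point $v$ satisfies $2\int v-Q_m(v)\ge\ell$ for every $m>0$. Monotone convergence
as $m\downarrow0$ gives $\ell\le y_*$, and the theorem follows.

\subsection{A crack among random microcracks}
\label{micro}

For $0<q<1$ and finite $U$ define
\begin{equation}\label{Yq}
Y_q(U)=\sum_{S\cap U\neq\emptyset}w(S)\,q^{|S\setminus U|},\qquad
y_q(n)=\sup_{|U|\le n}Y_q(U).
\end{equation}
This is the mean increase of $Y$ caused by breaking $U$ when every other bond is already
broken with probability $q$. The next lemma says that such a background does not improve the
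constant of Theorem \ref{iso}, however close $q$ is to $1$.

\begin{lemma}{\bf Released energy in a damaged interface.}\label{dressed}\\
For every $0<q<1$, $y_q(n)$ is finite and $y_q(n)/n^\gamma\to y_*$.
\end{lemma}

\begin{proof}
Since $Y_q\ge Y$, only the upper bound is needed. Constants may depend on $q$, and all
estimates are uniform over $|U|\le n$. Put $q_1=q^{1/3}$ and
$e(x)=1_U(x)\sum_{z\notin U}J(x-z)$.

Cut a path that meets $U$ at its first and last visits to $U$. The factor $q^{t(\omega)}$ is
at most the product of the factors $q_1^t$ of the three pieces. The last piece starts at some
$y\in U$. It is either trivial, or it steps out of $U$ and stays out. By \eqref{stages} for
the empty set, the sum over last pieces is at most $1+Ce(y)$. The first piece is handled by
reversing it. Hence
\begin{equation}\label{middle}
Y_q(U)\le\sum_{x,y\in U}g(x)g(y)\sum_{\omega:\,x\to y}J(\omega)q_1^{t(\omega)},
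\qquad g=1_U+Ce .
\end{equation}
As $g$ is bounded, \eqref{stages} shows that $y_q(n)\le Cn^\gamma$.

Let $N(\omega)$ be the number of indices $i$ with $x_i\notin U$. Cut $\omega$ at such an
index and apply both parts of \eqref{stages} with parameter $\sqrt{q_1}$. This gives
\[
\sum_{\omega:\,x_0=x}J(\omega)q_1^{t(\omega)}N(\omega)\le Cn^\alpha\log(2n).
\]
So the paths with $N(\omega)>n^{\alpha/4}$ contribute $o(n^\gamma)$ to \eqref{middle}.

Put $\lambda=n^{-\alpha/2}$. On the remaining paths,
$q_1^{t(\omega)}\le1\le(1+o(1))(1+\lambda)^{-N(\omega)}$. The form
\[
\|u\|_\lambda^2=Q(u)+\lambda\sum_{z\notin U}u(z)^2
\]
is coercive on $\ell^2(\Z^D)$, since $U$ is finite. The inverse of the associated operator
$I-P+\lambda1_{U^c}$ has the kernel $\sum_{\omega:x\to y}J(\omega)(1+\lambda)^{-N(\omega)}$.
Writing $\|\cdot\|_*$ for the dual norm, we conclude that
\begin{equation}\label{dual}
Y_q(U)\le(1+o(1))\big(\|1_U\|_*+C\|e\|_*\big)^2+o(n^\gamma).
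\end{equation}
By the Cauchy--Schwarz inequality,
\[
\sum_xe(x)u(x)=\sum_{x\in U,\ z\notin U}J(x-z)\big[(u(x)-u(z))+u(z)\big]
\le2\sqrt{n/\lambda}\,\|u\|_\lambda .
\]
Thus $\|e\|_*^2\le4n/\lambda=o(n^\gamma)$.

It remains to bound $\|1_U\|_*$. Let $\|u\|_\lambda^2=n^\gamma$, fix $\eps>0$, and put
$v=(u-\eps n^\alpha)_+$. By Chebyshev's inequality, $v$ is nonzero at no more than
$\eps^{-2}n^{1-\alpha/2}=o(n)$ sites outside $U$. Also $Q(v)\le Q(u)\le n^\gamma$. Theorem
\ref{iso} gives
\[
\sum_{x\in U}u(x)\le\eps n^\gamma+\sum_xv(x)
\le\eps n^\gamma+\sqrt{y(n+o(n))\,Q(v)}\le(\eps+\sqrt{y_*}+o(1))\,n^\gamma .
\]
Since $\eps$ is arbitrary, $\|1_U\|_*^2\le(y_*+o(1))n^\gamma$. The lemma follows from
\eqref{dual}.
\end{proof}

\subsection{The polymer representation}
\label{polymers}

A polymer is any finite nonempty subset of $\Z^D$. A family of sets is called connected if
its intersection graph is connected. Define the activity
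\begin{equation}\label{activity}
\zeta(U;s)=p^{|U|}\sum_{\mathcal H}\prod_{S\in\mathcal H}\big(e^{sw(S)}-1\big),
\end{equation}
where $\mathcal H$ runs over the connected families of nonempty sets with union $U$. By
\eqref{paths},
\[
e^{sY(A)}=\prod_{S\subset\Lambda}\big(1+(e^{sw(S)}-1)1_{S\subset A}\big).
\]
Expand the product, average over $A$, and group the sets into connected components. This gives
\begin{equation}\label{gas}
Z_\Lambda(s)=\sum_{\{U_1,\dots,U_m\}}\ \prod_{i=1}^m\zeta(U_i;s),
\end{equation}
the sum being over families of pairwise disjoint polymers in $\Lambda$. Put
\[
\zeta_n(s)=\sum_{U\ni0,\ |U|=n}\zeta(U;s).
\]
Each activity has nonnegative Taylor coefficients and vanishes at $0$. In particular
$|\zeta(U;s)|\le\zeta(U;|s|)$, and $\zeta_n(\theta r)\le\theta\zeta_n(r)$ for $r>0$ and
$0\le\theta\le1$.

\begin{lemma}{\bf Total activity of polymers of given size.}\label{entropy}\\
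For $r>0$ and $0<q<1$ one has $\zeta_n(r)\le(p/q)^n\exp(r\,y_q(n))$.
\end{lemma}

\begin{proof}
We read the sum as a sum of probabilities, in the manner of the random cluster representation
\cite{FK}. Independently, declare each site open with probability $q$ and each finite set $S$
active with probability $1-e^{-rw(S)}$. Call $S$ live if it is active and all its sites are
open. Let $\mathcal E_U$ be the event that
\begin{itemize}
\item all sites of $U$ are open,
\item the active subsets of $U$ form a connected family with union $U$, and
\item no live set meets both $U$ and its complement.
\end{itemize}
On $\mathcal E_U$ the set $U$ is the union of a connected component of the family of live
sets. So the events $\mathcal E_U$ with $U\ni0$ are disjoint.

The first condition has probability $q^{|U|}$. The second is independent of it and has
probability $e^{-rY(U)}p^{-|U|}\zeta(U;r)$. Given these two, the third has probability
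\[
\mathbb E\exp\Big(-r\sum_{S\cap U\ne\emptyset,\ S\not\subset U}
w(S)\,1_{\{S\setminus U\text{ is open}\}}\Big)\ge e^{-r(Y_q(U)-Y(U))},
\]
by Jensen's inequality. Hence $\mathbb P(\mathcal E_U)\ge(q/p)^{|U|}e^{-rY_q(U)}\zeta(U;r)$.
Summing over $U\ni0$ with $|U|=n$ proves the lemma.
\end{proof}

Take $q=e^{-\eps}$ in Lemmas \ref{dressed} and \ref{entropy}. For every $\eps>0$ we obtain
\begin{equation}\label{key}
\zeta_n(r)\le C_\eps\exp\big(-(\kappa-\eps)n+(y_*+\eps)\,r\,n^\gamma\big),
\qquad n\ge1,\quad0<r\le1 .
\end{equation}

\begin{lemma}{\bf Positive representation of the activities.}\label{positive}\\
There are finite nonnegative measures $\nu_{U,h}$ with compact support in $[0,\infty)$ such
that
\[
\zeta(U;s)=\sum_{h=1}^{|U|}s^h\int e^{sy}\,\nu_{U,h}(dy).
\]
\end{lemma}

\begin{proof}
The identity $e^{sw}-1=s\int_0^we^{sy}dy$ settles the case $|U|=1$. For $|U|\ge2$ we use a
partition scheme of Penrose's type \cite{Penrose}. A family of subsets of $U$ generates a
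partition of $U$, namely the finest one in which each member lies in a single class. The
families in \eqref{activity} are exactly those that generate the partition with one class.

Order the nonempty subsets of $U$. Scan the members of $\mathcal H$ in order, and keep a
member unless it lies in one class of the partition generated by those kept before it. The
kept family $\mathcal T$ generates the same partition as $\mathcal H$. Each kept set lowers
the number of classes, so $1\le|\mathcal T|<|U|$.

Let $\mathcal F(\mathcal T)$ consist of the sets $S$ that lie in one class of the partition
generated by the members of $\mathcal T$ preceding $S$. The families that produce
$\mathcal T$ are precisely the unions of $\mathcal T$ with a subfamily of
$\mathcal F(\mathcal T)$. Their total contribution to the sum in \eqref{activity} is
\[
\prod_{S\in\mathcal T}\big(e^{sw(S)}-1\big)\prod_{S\in\mathcal F(\mathcal T)}e^{sw(S)} .
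\]
This has the required form with $h=|\mathcal T|$.
\end{proof}

\subsection{Convergence of the elastic constants}
\label{convergence}

We use the theorem of Koteck\'y and Preiss \cite{KP} in the following form. Let $z(U)$ be
translation invariant complex activities such that, for some $\eta>0$,
\begin{equation}\label{KP}
\sum_{U\ni0}|z(U)|\,e^{\eta|U|}\le\eta .
\end{equation}
Then the partition function $\Xi_\Lambda$, formed as in \eqref{gas}, does not vanish. Its
logarithm is an absolutely convergent sum over clusters of polymers, analytic in the
activities. The clusters that meet a finite set $X$ contribute at most $\eta|X|$ in total
modulus. Consequently $|\Lambda|^{-1}\log\Xi_\Lambda$ is bounded by $\eta$ and converges, and
$\Xi_{\Lambda\setminus X}/\Xi_\Lambda\to e^{b_X}$ with $|b_X|\le\eta|X|$.

Fix $\beta>0$ with $1+3\beta<\gamma$. Let
\[
\rho_n=\frac{\kappa}{\gamma y_*n^\alpha},\qquad
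\Delta_n=\{s\in\mathbb C:\ |s|\le(1+3\beta)\rho_n\}.
\]
Thus $\rho_n$ is the value of $s$ at which the area $n$ is critical. By \eqref{key} there is
$c_1>0$ such that
\begin{equation}\label{decay}
\zeta_m(|s|)\le Ce^{-2c_1m}\qquad\text{for }m\le n,\ s\in\Delta_n\text{ and $n$ large.}
\end{equation}
Moreover $\zeta_m(r)\to0$ as $r\to0$ for each $m$. By dominated convergence, for every
$\eta\in(0,c_1)$ there is $n_\eta$ such that
\[
\sum_{m\le n}\zeta_m(|s|)e^{\eta m}\le\eta/4\qquad\text{for }n\ge n_\eta,\ s\in\Delta_n .
\]
We take $n_\eta$ so large that $\Delta_{n_\eta}$ lies in the unit disc.

For $n\ge n_\eta$ let $f_n$ be the limiting free energy of the gas of polymers of size at
most $n$. It is analytic and bounded by $\eta$ on $\Delta_n$. Now let $n>n_\eta$ and
$s\in\Delta_n\setminus\{0\}$, and multiply the activities of size $n$ by a complex number
$z$. Condition \eqref{KP} holds for $|z|\le z_0=\eta/(2e^{\eta n}\zeta_n(|s|))$, and
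$z_0\ge2$. The free energy equals $f_{n-1}$ at $z=0$ and $f_n$ at $z=1$. Cauchy's estimates
in $z$ give
\begin{equation}\label{first}
|f_n(s)-f_{n-1}(s)|\le4e^{\eta n}\zeta_n(|s|)
\end{equation}
and
\begin{equation}\label{second}
\Big|f_n(s)-f_{n-1}(s)-\frac1n\sum_{U\ni0,\ |U|=n}\zeta(U;s)\,e^{b_U(s)}\Big|
\le\frac8\eta\big(e^{\eta n}\zeta_n(|s|)\big)^2 .
\end{equation}
The sum in \eqref{second}, with its factor $1/n$, is the derivative at $z=0$. The function
$b_U$ belongs to the gas of polymers of size less than $n$. It is analytic on $\Delta_n$,
real on the real axis, and bounded by $\eta n$.

Estimate \eqref{first} holds equally in each finite volume, where the truncation has no
effect once $n\ge|\Lambda|$. By \eqref{decay}, the $k$th coefficient of the $n$th difference
is at most $Ce^{-c_1n}\rho_n^{-k}$ in modulus, uniformly in $\Lambda$. This bound is summable
in $n$. Dominated convergence proves Theorem \ref{exist} and gives
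\begin{equation}\label{telescope}
a_k=[s^k]f_{n_\eta}+\sum_{n>n_\eta}[s^k](f_n-f_{n-1}).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
\label{saddle}

The sign of the dominant contributions comes from the following form of Laplace's method.

\begin{lemma}{\bf Saddle point estimate.}\label{laplace}\\
Given $\beta,\delta>0$ there are $\eta_0>0$ and $l_0$ with the following property. Let
$l\ge l_0$ be an integer and $y>0$. Let $b$ be analytic for $|s|<(1+\beta)l/y$, real on the
real axis, and bounded by $\eta_0l$. Then $e_i=[s^i]e^{sy+b(s)}$ satisfies
\[
e_l\ge\frac12e^{-\sup|b|}\,\frac{y^l}{l!},\qquad
\Big|\frac{l\,e_{l+1}}{y\,e_l}-1\Big|\le\delta .
\]
\end{lemma}

\begin{proof}
By scaling we may take $y=l$. On $|s|\le1+\beta/2$ we have $|b'|+|b''|\le C_\beta\eta_0l$. So
the equation $\rho(l+b'(\rho))=l$ has a real solution $\rho=1+O(\eta_0)$. For
$s=\rho e^{i\varphi}$ with $|\varphi|\le\pi$,
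\[
ls+b(s)-il\varphi=l\rho+b(\rho)+l\rho\,(e^{i\varphi}-1-i\varphi)+O(\eta_0l\varphi^2).
\]
For small $\eta_0$ the last two terms have real part at most $-cl\varphi^2$. Substitute
$\varphi=\psi/\sqrt l$ in Cauchy's formula and use dominated convergence. For $m=0,1$ this
gives
\[
e_{l+m}=(1+o(1))\frac{e^{l\rho+b(\rho)}}{\rho^{l+m}\sqrt{2\pi l}}
\qquad\text{as }\eta_0\to0,\ l\to\infty,
\]
uniformly in $b$. The second claim follows at once. The first follows from $e^\rho/\rho\ge e$
and Stirling's formula.
\end{proof}

For large $k$ set
\[
n_k=\frac{\gamma k}\kappa,\qquad r=\rho_{n_k}=\frac1{Kk^\alpha},\qquad
M_k=e^{-\alpha k}r^{-k}=K^k(k/e)^{\alpha k}.
\]
We compare $a_k$ with the sum over single polymers,
\[
\mu_k=\sum_{n\ge1}\frac1n[s^k]\zeta_n\ \ge0 .
\]
We first fix a small $\delta>0$, then take $\eps$ and $\eta$ small in terms of $\delta$, and
finally let $k\to\infty$. A quantity is called \emph{negligible} if it is
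$O(e^{-c_\delta k}M_k)$, where $c_\delta>0$ does not depend on $\eps$ or $\eta$.

\subsubsection{Localization in the crack area}

Write $x=n/n_k$. For $n>n_\eta$, estimate \eqref{key} gives
\begin{equation}\label{profile}
\zeta_n(\rho_n)\le C_\eps e^{C\eps n-\alpha kx},\qquad
\zeta_n(\rho_n)\rho_n^{-k}\le C_\eps e^{C\eps n}M_k\,e^{\alpha k(1-x+\log x)} .
\end{equation}
When $|x-1|>\delta^2$ we have $1-x+\log x\le-c\delta^4(1+x)$. Use \eqref{first} and Cauchy's
estimate on $|s|=\rho_n$. It follows that these $n$ make a negligible total contribution to
\eqref{telescope}, and also to $\mu_k$. The sizes $n\le n_\eta$ contribute at most
$C_\eta^k$, which is negligible. Since $\eps$ is arbitrary, \eqref{profile} also shows that
\begin{equation}\label{muupper}
\mu_k\le M_ke^{o(k)} .
\end{equation}

In the window $|x-1|\le\delta^2$ we use \eqref{second}. Its right side contains a second
factor $\zeta_n(\rho_n)$, so by \eqref{profile} the error is negligible. What remains is
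described by Lemma \ref{positive}. Call a triple $(U,h,y)$, with $U\ni0$ and $|U|$ in the
window, a \emph{term}. Terms are summed with the nonnegative weight $|U|^{-1}\nu_{U,h}(dy)$.
With $l=k-h$, a term contributes
\begin{equation}\label{term}
[s^l]\,e^{sy+b_U(s)}\ \text{ to }a_k,\qquad\qquad \frac{y^l}{l!}\ \text{ to }\mu_k .
\end{equation}
We have $h\le|U|\le(1+\delta^2)\gamma k/\kappa$ and $\kappa>\gamma$. So for small $\delta$,
\[
l\ge c_0k,\qquad c_0=\tfrac12(1-\gamma/\kappa)>0 .
\]
This is the only place where the hypothesis on $\kappa$ is used. For small $\delta$, each
$b_U$ in the window is analytic on $|s|\le(1+2\beta)r$ and bounded there by $\eta k$.

\subsubsection{Localization of the saddle point}

Call a term \emph{good} if $|ry/l-1|\le\delta$. For any other term apply Cauchy's estimate on
$|s|=\theta r$. Take $\theta=1+\delta$ if $ry<(1-\delta)l$, and $\theta=1-\delta/2$ if
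$ry>(1+\delta)l$. In both cases $(\theta-1)ry-l\log\theta\le-\delta^2l/4$. So both quantities
in \eqref{term} have modulus at most
\[
e^{\eta k-c_0\delta^2k/4}\,r^{-k}\,r^he^{ry}.
\]
The sum of $r^he^{ry}$ over the terms of size $n$ is $\zeta_n(r)/n$. In the window,
\eqref{key} gives
\[
\zeta_n(r)r^{-k}\le C_\eps e^{C\eps k}M_k\,e^{k(x^\gamma-\gamma x+\alpha)}
\le C_\eps e^{C(\eps+\delta^4)k}M_k .
\]
Hence the terms that are not good are negligible. We have shown that, up to negligible
errors, $a_k$ and $\mu_k$ are the sums of \eqref{term} over the good terms.

The same contours bound the coefficients of order $k+1$, at the price of a factor
$C(n+k)^\alpha$. Hence $a_{k+1}$ is, up to a negligible error, the sum of
$[s^{l+1}]e^{sy+b_U(s)}$ over the same good terms.

\subsubsection{A lower bound for single polymers}

We claim that
\begin{equation}\label{mulower}
\mu_k\ge M_ke^{-o(k)} .
\end{equation}
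Let $n=\lceil n_k\rceil$. By Theorem \ref{iso} there is a set $\Lambda$ with $|\Lambda|\le n$
and $Y(\Lambda)=(y_*+o(1))n^\gamma$. Put $F=\sum_i\mu_is^i$. By \eqref{gas}, the coefficients
of $Z_\Lambda$ are at most those of the formal series $e^{nF}$. Keeping only $A=\Lambda$ in
\eqref{Z}, we obtain
\begin{equation}\label{onecrack}
[s^k]e^{nF}\ge p^nY(\Lambda)^k/k!=M_ke^{-o(k)} .
\end{equation}

Let $L=\lfloor3k/4\rfloor$, let $F_L$ be the truncation of $F$ at degree $L$, and put
\[
\theta_0=(3/4)^{\alpha/2},\qquad \tau=\frac{\theta_0}{K(L/e)^\alpha}.
\]
By \eqref{muupper}, $\mu_i\tau^i\le C\theta_0^{i/2}(i/L)^{\alpha i}$ for $i\le L$. So
$F_L(\tau)\to0$. Also $\tau^{-1}\le\theta_0M_k^{1/k}$. At most one factor of degree greater
than $L$ can occur in $[s^k]e^{nF}$. Therefore
\begin{align*}
[s^k]e^{nF}&\le e^{nF_L(\tau)}\Big(\tau^{-k}+n\sum_{L<i\le k}\mu_i\tau^{i-k}\Big)\\
&\le e^{o(k)}M_k\Big(\theta_0^k+\sum_{L<i\le k}\mu_iM_k^{-i/k}\Big).
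\end{align*}
Comparison with \eqref{onecrack} gives an index $i\in(L,k]$ such that
\[
\mu_i\ge M_k^{i/k}e^{-o(k)}=M_i\,(k/i)^{\alpha i}e^{-o(k)} .
\]
By \eqref{muupper} this forces $k-i=o(k)$.

Now apply the two preceding steps at order $i$. The good terms of that order carry at least
half of $\mu_i$, and each of them has $y\ge ck^\gamma$. The same triples contribute to
$\mu_k$, and
\[
\frac{y^{k-h}}{(k-h)!}\ge\Big(\frac yk\Big)^{k-i}\frac{y^{i-h}}{(i-h)!}.
\]
Hence $\mu_k\ge\frac12(ck^\alpha)^{k-i}\mu_i$. Since $M_k^{1/k}=K(k/e)^\alpha$ and
$k-i=o(k)$, this proves \eqref{mulower}.

\subsubsection{The ratio of successive constants}

For small $\eta$ and large $k$, Lemma \ref{laplace} applies to every good term. Each good
term therefore contributes a positive amount to $a_k$. By \eqref{mulower} the good terms
carry at least half of $\mu_k$. So their total contribution $S_k$ to $a_k$ satisfies
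\[
S_k\ge\tfrac14e^{-\eta k}\mu_k\ge e^{-\eta k-o(k)}M_k .
\]
With $\eta<c_\delta/2$, every negligible quantity is $o(S_k)$. Thus $a_k=(1+o(1))S_k>0$.

A good term has $y/l=(1+O(\delta))/r$. The second assertion of Lemma \ref{laplace} therefore
gives $a_{k+1}=(1+O(\delta))S_k/r$. It follows that
\[
\limsup_{k\to\infty}\Big|\frac{a_{k+1}}{Kk^\alpha a_k}-1\Big|\le C\delta .
\]
Since $\delta$ is arbitrary, \eqref{ratio} holds and Theorem \ref{main} is proved.

\subsection{Proof of Theorem \ref{singular}}
\label{free}

The test functions used for Theorem \ref{iso} show that $Y(\Lambda)\ge c|\Lambda|^\gamma$ for
cubes. For $s>0$ this gives $f_\Lambda(s)\ge-\kappa+cs|\Lambda|^\alpha\to\infty$.

Let $s\le0$. By \eqref{paths}, $Y$ is superadditive on disjoint sets, so $\log Z_\Lambda$ is
subadditive. By Jensen's inequality and \eqref{range}, $-C|s|\le f_\Lambda(s)\le0$. Hence
$f(s)$ exists and is finite.

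Define a truncated model by setting $w(S)=0$ for $|S|>m$, and mark its quantities with a
superscript $m$. The weight $e^{sY^m(A)}$ is decreasing in $A$. By Harris's inequality
\cite{Harris}, the Gibbs measure of the truncated model gives the event $S\subset A$
probability at most $p^{|S|}$. Jensen's inequality and \eqref{range} then give
\begin{equation}\label{truncation}
0\le f^m(s)-f(s)\le C|s|\sum_{i>m}p^ii^{1+\alpha}\le C|s|e^{-cm}.
\end{equation}

The proof of Lemma \ref{entropy} applies to the truncated weights. By \eqref{range} we have
$y^m_q(n)\le Cm^3n$. With $q=\sqrt p$ we obtain $\zeta^m_n(r_0)\le p^{n/4}$ for
$r_0=cm^{-3}$. Since $\zeta_n^m(\theta r_0)\le\theta p^{n/4}$, condition \eqref{KP} holds
with $\eta=\kappa/8$ on a disc $|s|\le c'm^{-3}$. So $f^m$ is analytic and bounded there, and
\begin{equation}\label{remainder}
\Big|f^m(s)-\sum_{i\le k}a^m_is^i\Big|\le C_k(m^3|s|)^{k+1}
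\qquad\text{for }|s|\le\tfrac12c'm^{-3}.
\end{equation}

Truncation does not change the activities of polymers of size at most $m$. It can only lower
the Taylor coefficients of the other activities. Thus the bounds of Section
\ref{convergence} hold for both models, and the terms with $n\le m$ in \eqref{telescope}
agree. It follows that $|a_i^m-a_i|\le C_ie^{-cm}$. Taking $m=\lceil\log^2(1/|s|)\rceil$ in
\eqref{truncation} and \eqref{remainder} proves \eqref{asymptotic}.

An analytic extension of $f$ through $0$ would have the Taylor coefficients $a_k$. This
contradicts Theorem \ref{main} when $\kappa>\gamma$, and Theorem \ref{singular} is proved.

\section{Large order behavior for other elastic media}
\label{other}

Sections \ref{polymers}--\ref{free} use three properties of the released energy:
\begin{enumerate}
\item the representation \eqref{paths}, with nonnegative translation invariant weights;
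\item the limits $y(n)/n^\gamma\to y_*$ and $y_q(n)/n^\gamma\to y_*$, with
$\gamma=1+\alpha$ and $0<\alpha\le1$;
\item the bound \eqref{range}.
\end{enumerate}
As a further example, suppose that $|x|^{D+\vartheta}J(x)\to j$ for some $0<\vartheta\le1$,
the rest of Hypothesis \ref{hyp} being unchanged. This decay describes half spaces whose
modulus grows like the power $1-\vartheta$ of the distance from the interface. Put
$\alpha=\vartheta/D$, and replace the exponent $d$ in $Q_m$ by $D+\vartheta$.

A step leaves a set of $n$ sites with probability at least $cn^{-\alpha}$, and
$J(x)\ge c|x|^{-d}$ still holds. So Lemma \ref{exit} is unchanged. The scaling
$u(x)=n^\alpha v(x/n^{1/D})$ again multiplies both terms of \eqref{Y} by $n^{1+\alpha}$. The
proofs of Theorem \ref{iso} and Lemma \ref{dressed} therefore apply as written. For
$\kappa>1+\alpha$ we conclude that
\[
\frac{a_{k+1}}{a_k}\sim y_*\Big(\frac{1+\alpha}\kappa\Big)^{1+\alpha}k^{\alpha},
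\qquad\alpha=\frac{\vartheta}{d-1}.
\]

\section{Conclusions}

A solid with a cleavage plane has finite nonlinear elastic constants of every order at every
positive temperature. For $T\le G/2$ their series diverges, as Buchel and Sethna predicted.
The growth law \eqref{ratio} involves only the free energy cost $\kappa$ of a broken bond and
the compliance $y_*$ of the continuum Griffith crack. Microcracks and the interaction between
cracks do not alter it. Two features of coplanar cracks are essential to the proof: they
always reinforce one another, and their interaction is summable over the plane. Cracks
distributed through the bulk have neither property, and that case remains open.

\end{document}
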